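\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\epsilon}
\begin{document}

\title{\bf A superlinear lower bound on the exponent of approximation schemes for uniform machines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask how fast the minimum makespan can be approximated within a factor $1+\eps$. Chen, Jansen and Zhang excluded time $2^{O((1/\eps)^{1-\delta})}$ under the exponential time hypothesis (ETH). Their bound leaves room for schemes of time $2^{O(1/\eps)}$, and ETH has recently been refuted. We prove the following.
\begin{itemize}
\item On uniform machines ($Q||C_{max}$) the exponent must be superlinear. Unless Subset Sum with $n$ items can be solved in time $2^{o(n)}$, no scheme runs in time $2^{O(1/\eps)}|I|^{O(1)}$. In fact the exponent $(1/\eps)\log(1/\eps)$ is necessary up to a factor $2^{O(\log^*(1/\eps))}$.
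\item On identical machines ($P||C_{max}$) the same assumption makes the exponent $1/\eps$ necessary, up to the same factor.
\item The companion lower bound for exact algorithms cannot be made fully exponential. As a consequence of a recent Set Cover algorithm, $P||C_{max}$ with $n$ jobs and processing times $n^{1+o(1)}$ is solvable in time $2^{o(n)}$.
\end{itemize}
The lower bounds come from a reduction that stores long integers in the multiplicities of jobs. It replaces many binary choices by one multiplication, and spreads the resulting computation over logarithmically many scales of machine speeds.

\medskip\noindent{\bf Keywords:} Approximation schemes; Uniform machines; Lower bounds; Subset Sum
\end{abstract}

\section{Introduction}

NP-hardness does not tell us how the running time of a polynomial time approximation scheme (PTAS) must depend on its accuracy. For a long time such questions were answered under ETH~\cite{ipz}. In October 2026, subexponential algorithms for 3SAT were announced by OpenAI and by Anthropic; see~\cite{aggarwal,cmz} for accounts. Some lower bounds survive under the Satisfiability Hypothesis (SH)~\cite{sh}, which excludes time $2^{n^{1-\delta}}$ for every $\delta>0$. However, SH is too coarse to detect a logarithmic factor in an exponent. We use the following assumption.

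\medskip\noindent{\bf Subset Sum Hypothesis (SSH):} Subset Sum with $n$ items and input length $L$ has no randomized algorithm of running time $2^{o(n)}L^{O(1)}$.
\medskip

The classical algorithm for Subset Sum takes time $2^{n/2}$~\cite{hs74}. Recent work lowers the constant in the exponent~\cite{liye,openai}. The new algorithms for 3SAT are not known to refute SSH, since the natural formula for $n$ numbers of $n$ bits has size about $n^2$.

An instance $I$ of $Q||C_{max}$ lists jobs with processing times and machines with speeds. The \emph{load} of a machine is the total processing time of its jobs. The task is to assign the jobs so that the largest ratio of load to speed, the makespan, is minimized. In $P||C_{max}$ all speeds are $1$. We write $|I|$ for the input length.

Hochbaum and Shmoys gave the first schemes for both problems~\cite{hs87,hs88}. Jansen~\cite{jansen} reduced the exponent to $O(\eps^{-2}\log^3(1/\eps))$, and Jansen, Klein and Verschae~\cite{jkv} to $O(\eps^{-1}\log^4(1/\eps))$. Later work removed further logarithmic factors~\cite{bbjms,bdjr}; see Table~1.

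On the other side, Chen, Jansen and Zhang~\cite{cjz} excluded the exponent $(1/\eps)^{1-\delta}$ for identical machines. The preprint~\cite{uniform} restates this bound under SH and notes that it carries over to uniform machines. Related lower bounds concern $\ell_q$-norms~\cite{ctv} and a fixed number of machines~\cite{bdw}. To our knowledge, no lower bound so far has made use of the speeds, and none has excluded a linear exponent.

Our main result is that, for uniform machines, one logarithmic factor is essentially unavoidable.

\begin{theorem}\label{th:Q}
There is a constant $c$ such that, unless SSH fails, $Q||C_{max}$ has no PTAS of running time
\[
2^{O\left((1/\eps)\log(1/\eps)\,/\,c^{\log^*(1/\eps)}\right)}\,|I|^{O(1)} .
\]
In particular, it has none of running time $2^{O((1/\eps)\log^{1-\delta}(1/\eps))}|I|^{O(1)}$ for any $\delta>0$.
\end{theorem}

\begin{theorem}\label{th:P}
(a) There is a constant $c$ such that, unless SSH fails, $P||C_{max}$ has no PTAS of running time $2^{O((1/\eps)/c^{\log^*(1/\eps)})}|I|^{O(1)}$.

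(b) If $P||C_{max}$ has a PTAS of running time $2^{O((1/\eps)^{1-\delta})}|I|^{O(1)}$ with $0<\delta<1$, then Subset Sum can be solved in randomized time $2^{O(n^{1-\delta/8})}L^{O(1)}$.
\end{theorem}

The textbook reduction from 3SAT to Subset Sum produces linearly many items. So part (b) recovers the bound of~\cite{cjz} from an assumption that is implied by randomized SH.

The paper~\cite{cjz} also excludes exact algorithms of time $2^{O(n^{1-\delta})}$ for $n$ jobs with processing times $O(n)$. In this case the exponent cannot be raised to $\Omega(n)$.

\begin{theorem}\label{th:exact}
$P||C_{max}$ with $n$ jobs and integer processing times at most $n^{1+o(1)}$ can be solved exactly in time $2^{o(n)}$.
\end{theorem}

Theorem~\ref{th:exact} is a short application of an algorithm of Chen, Mao and Zhang~\cite{cmz}, and thereby depends on the new results on 3SAT. The proofs of Theorems~\ref{th:Q} and~\ref{th:P} are self-contained.

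\begin{table}[h]
\centering
\caption{Exponents of approximation schemes, with $d=1/\eps$}
\medskip
\begin{tabular}{|c|c|c|c|}
\hline
Problem & Published upper bound & Excluded in \cite{cjz} & Excluded here \\
\hline
$Q||C_{max}$ & $d\log^3 d\,\log\log d$ \cite{bbjms} & $d^{1-\delta}$ & $d\log d\,/\,c^{\log^* d}$ \\
\hline
$P||C_{max}$ & $d\log d\,\log\log d$ \cite{bdjr} & $d^{1-\delta}$ & $d\,/\,c^{\log^* d}$ \\
\hline
\end{tabular}
\end{table}

We do not close the remaining gaps in Table~1, and we do not know how to remove the factor $c^{\log^* d}$. What Theorem~\ref{th:Q} settles, under SSH, is that no improvement of the known schemes can reach a linear exponent on uniform machines.

The reduction has two halves. The first turns Subset Sum into a short program that only guesses, adds and compares long integers. A direct encoding of the choice between $0$ and an $n$-bit number takes $n$ additions, and hence $n^2$ additions for all items. We enforce many choices at once by a single quadratic identity, and we verify one multiplication with almost linearly many additions.

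The second half turns a program of length $N$ into a scheduling instance. On identical machines this needs about $N$ sizes within one octave. On uniform machines we use $\Theta(\log N)$ scales with about $N/\log N$ sizes each. This is the source of the logarithm.

Several ingredients are borrowed.
\begin{itemize}
\item Gaps that are filled by one ``true'' and one ``false'' job, with indices forced to match by a global argument, come from~\cite{cjz}. Copying a variable around a cycle goes back to Tovey~\cite{tovey}.
\item The folding map behind our identity is used for convex approximation by Ben-Tal and Nemirovski~\cite{btn}, and for approximating squares by Yarotsky~\cite{yarotsky}.
\item The multiplication routine combines Bluestein's transform~\cite{bluestein} with Kronecker substitution, as Harvey, van der Hoeven and Lecerf~\cite{hhl} do.
\end{itemize}

\section{Scheduling on Uniform Machines}

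Call a Subset Sum instance with $n$ items \emph{short} if its items are nonnegative integers below $2^{3n}$ and its target is below $n2^{3n}$. An arbitrary instance reduces in randomized polynomial time to $n$ short ones (Appendix~\ref{app:short}). We assume throughout that $n$ is large.

\begin{theorem}\label{th:red}
Given a short instance and an integer $1\le q\le n/\log n$, one can construct in time $2^{O(n/q)}$ an instance of $Q||C_{max}$ and a number $\eps$ with
\[
\sqrt n\ \le\ 1/\eps\ \le\ q^7\,2^{O(\log^* n)}\,n/\log n .
\]
The optimal makespan is at most $1$ if the Subset Sum instance is solvable, and more than $1+\eps$ otherwise.
\end{theorem}

Theorem~\ref{th:Q} follows. Take $q=\log^* n$. Then $(1/\eps)\log(1/\eps)\le n\,c_0^{\log^* n}$ for a constant $c_0$, and $\log^*(1/\eps)\ge\log^* n-1$. With $c=2c_0$, a scheme as in Theorem~\ref{th:Q} decides the short instance in time
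\[
2^{O(n/2^{\log^* n})}\cdot 2^{O(n/\log^* n)}=2^{o(n)},
\]
which contradicts SSH.

To prove Theorem~\ref{th:red} we pass through an intermediate problem. An \emph{additive program} has $r$ registers, which hold nonnegative integers, and a sequence of $N$ instructions of the forms
\[
\text{guess }R_i,\qquad R_i:=\text{constant},\qquad R_i:=R_j+R_k,\qquad \text{assert }R_i=R_j .
\]
There are no branches or loops. A \emph{run} is a choice of the initial contents and of the guessed values. It \emph{accepts} if all assertions hold. It is \emph{$U$-bounded} if no register ever exceeds $U$. The next lemma is proved in Appendix~\ref{app:prog}.

\begin{lemma}\label{le:prog}
Given a short instance and $1\le q\le n/\log n$, one can construct in polynomial time an additive program and an upper bound $U$ on its constants, with
\[
n\le N\le q\,2^{O(\log^* n)}n,\qquad r=O(q+\log^* n),\qquad U=2^{O(n/q)} .
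\]
If the instance is solvable, the program has a $U$-bounded accepting run. Otherwise it has no accepting run.
\end{lemma}

\subsection{Overview of the reduction}

We first write the program as a system of linear equations. The variable $x_{t,i}\in\{0,\dots,U\}$, for $0\le t\le N$, is the content of register $i$ after instruction $t$. Instruction $t$ contributes the equation $x_{t,i}=x_{t-1,i}$ for every register that it does not write. Unless it is a guess, it also contributes one equation for the operation itself. The solutions of this system are the $U$-bounded accepting runs.

We say that these equations and the variables $x_{t,i}$ have \emph{time} $t$. There are at most $r+1$ equations of time $t$. Together they contain at most $2r+3$ occurrences of variables, counted with repetition, all of time $t$ or $t-1$.

The system is then turned into a graph. Each node owns jobs of two or three slightly different sizes. Each edge stands for $U$ machines of equal speed. Such a machine is meant to take one job from each end of its edge, and it can do so in exactly two ways. The number of machines that choose the first way encodes the value of a variable.

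Finally, time is cut into $\ell$ intervals, and sizes grow by a factor $10$ from one interval to the next. The difficulty is that a fast machine might exchange one of its jobs for smaller ones, or hide small jobs in its slack. Lemma~\ref{le:two} rules this out as long as $10^\ell$ is small compared with $1/\eps$.

\subsection{Construction of the Scheduling Instance}

Fix $\ell\ge1$ and put $D=\lceil (N+1)/\ell\rceil$. We require $10^\ell\le D$. Time $t$ has \emph{scale} $\lfloor t/D\rfloor$ and \emph{position} $t\bmod D$. An occurrence of a variable is \emph{crossing} if its equation has a larger scale than the variable. The equation then has position $0$ and the variable has position $D-1$.

Jobs come in three \emph{types}, $0$, $1$ and $10$. We use the ordered pairs of types
\[
\alpha=(0,1),\qquad \beta=(1,10),\qquad \gamma=(10,0).
\]

\paragraph{Copy nodes.} Let $x$ be a variable with $h\ge1$ occurrences. List the $j$ non-crossing occurrences first. Create a cycle $v_1,\dots,v_h,\bar v_h,\dots,\bar v_1$; for $h=1$ it consists of two parallel edges. Each of these nodes has the time of $x$ and owns $U$ jobs of each type.

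The nodes $v_i$ and $\bar v_i$ serve the $i$-th occurrence, and each of them gets one pendant edge. For $i\le j$ this edge carries the pair $\alpha$. For $i>j$ it carries the pair $\gamma$ and is called \emph{crossing}.

Let $e_0$ denote the edge $v_1\bar v_1$ and $e_h$ the edge $v_h\bar v_h$. For $0<i<h$, let $e_i$ denote both $v_iv_{i+1}$ and $\bar v_i\bar v_{i+1}$. Assign pairs as follows:
\begin{itemize}
\item $e_j,e_{j-1},\dots,e_0$ carry $\beta,\gamma,\beta,\gamma,\dots$;
\item $e_{j+1},e_{j+2},\dots,e_h$ carry $\alpha,\beta,\alpha,\beta,\dots$.
\end{itemize}
The three edges at every copy node then carry $\alpha$, $\beta$ and $\gamma$, once each.

Label the nodes of the cycle alternately with the expressions $x$ and $U-x$. A non-crossing pendant edge inherits the label of its node, and a crossing one gets the opposite label. Since $v_i$ and $\bar v_i$ are at odd distance, the two pendant edges of an occurrence have opposite labels.

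\paragraph{Equation nodes.} Move all variables of an equation to the left, and replace each term $-x$ by $(U-x)-U$. The equation becomes $y_1+\dots+y_h=b$, where each $y_i$ has the form $x$ or $U-x$, and $0\le b\le hU$. Create two nodes $u$ and $\bar u$ with the time of the equation. Node $u$ owns $b$ jobs of type $1$ and $hU-b$ jobs of type $0$. Node $\bar u$ owns $hU-b$ jobs of type $1$ and $b$ jobs of type $0$. For the $i$-th occurrence, attach the pendant edge labelled $y_i$ to $u$, and the other pendant edge to $\bar u$.

\paragraph{Processing times.} At most $R=10r+14$ nodes have the same time. Number them from $1$ to at most $R$. The \emph{class} $\chi(v)$ of a node is its number plus
\[
\begin{cases}
0&\text{at position }0,\\
3R&\text{at position }D-1,\\
R&\text{at the other odd positions},\\
2R&\text{at the other even positions}.
\end{cases}
\]
Put $\Lambda=200R^2$ and $E=100\Lambda^3D$. A job of type $\sigma$ at a node $v$ of scale $k$ and position $\tau(v)$ has processing time
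\[
p(v,\sigma)=10^k\left(E+\tau(v)\Lambda^3+\chi(v)^2\Lambda^2+\chi(v)\Lambda+\sigma\right).
\]
Thus the jobs of scale $k$ have sizes in $[10^kE,\ 1.01\cdot10^kE]$.

\paragraph{Machines.} Every edge gets $U$ machines. Each of them has two \emph{proper fillings}, and its speed is their common total size.
\begin{itemize}
\item For a non-crossing edge $uv$ with pair $(\sigma,\sigma')$, the fillings are $\{(u,\sigma),(v,\sigma')\}$ and $\{(u,\sigma'),(v,\sigma)\}$.
\item For a crossing edge from a copy node $v$ to an equation node $u$, they are $\{(v,10),(u,0)\}$ and $\{(v,0),(u,1)\}$. The totals agree because the scale of $u$ is larger by one.
\end{itemize}
The scale of a machine is the larger of the scales of its two nodes. We set $\eps=1/(30E)$.

\begin{lemma}\label{le:total}
There are twice as many jobs as machines, and the total processing time equals the total speed.
\end{lemma}
\begin{proof}
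Every node $v$ owns $U\deg(v)$ jobs, which gives the first claim. For the second, write each speed as the average of its two fillings. The machines then ask each copy node for $U$ jobs of each type, which is what it owns. They ask each node of an equation with $h$ occurrences for $hU/2$ jobs of type $0$ and as many of type $1$. The supplies of $u$ and $\bar u$ deviate from this by opposite amounts. These nodes have the same scale, so the deviations cancel in the total.
\end{proof}

\subsection{Program to Scheduling}

A schedule is \emph{proper} if every machine holds one of its proper fillings. Such a schedule has makespan $1$.

\begin{lemma}\label{le:proper}
A proper schedule exists if and only if the linear system has a solution.
\end{lemma}
\begin{proof}
Choose a proper filling for every machine. We determine when these choices use each job exactly once.

Let $v$ be a copy node and $\pi\in\{\alpha,\beta,\gamma\}$. Let $g_\pi$ be the number of machines on the $\pi$-edge at $v$ that take the first type of $\pi$ from $v$. The other $U-g_\pi$ machines take the second type. So $v$ is asked for
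\[
g_\alpha+U-g_\gamma,\qquad g_\beta+U-g_\alpha,\qquad g_\gamma+U-g_\beta
\]
jobs of types $0$, $1$ and $10$. This matches its supply exactly when $g_\alpha=g_\beta=g_\gamma$. Call the common value $g(v)$.

At the two ends of a cycle edge, these numbers add up to $U$. Hence the jobs of a cycle are used exactly if and only if, for some value $x\in\{0,\dots,U\}$, every $g(v)$ equals the label of $v$. Every value of $x$ can be realized.

A non-crossing pendant edge at $v$ then takes $g(v)$ jobs of type $1$ from its equation node, and a crossing one takes $U-g(v)$. In both cases this is the label of the edge. So $u$ is asked for $\sum_i y_i$ jobs of type $1$, and $\bar u$ for $hU-\sum_i y_i$. Both supplies are matched exactly when $\sum_i y_i=b$.
\end{proof}

\subsection{Scheduling to Program}

Fix a schedule of makespan at most $1+\eps$. We show that it is proper.

\begin{lemma}\label{le:two}
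Every machine holds exactly two jobs, and its load equals its speed. On a machine of scale $k$, the two jobs have scales $k,k$ if its edge is non-crossing, and $k,k-1$ if it is crossing.
\end{lemma}
\begin{proof}
Consider a machine of scale $k$ with speed $s$, load $\lambda$ and $j$ jobs, and put $F=10^kE$. For a non-crossing edge, $2F\le s\le2.02F$. For a crossing edge, $k\ge1$ and $1.1F\le s\le1.111F$. No job of scale above $k$ fits on the machine. Moreover,
\begin{equation}\label{eq:over}
\lambda-s\ \le\ \eps s\ <\ 10^{k-1}\ \le\ E/2,
\end{equation}
where the last step uses $10^\ell\le D$. We claim that
\begin{equation}\label{eq:pot}
\lambda-s\ \le\ (j-2)\,E/2,
\end{equation}
with equality only if the machine is as the lemma describes.
\begin{itemize}
\item If $j\ge3$, then \eqref{eq:pot} is strict by \eqref{eq:over}.
\item If $j=0$, then $\lambda-s\le-2E$.
\item If $j=1$, then $\lambda\le1.01F$. So $\lambda-s\le-0.99E$ for a non-crossing edge, and $\lambda-s\le-0.09F\le-0.9E$ for a crossing edge.
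\item Let $j=2$ and let the edge be non-crossing. If one job has scale below $k$, then $\lambda\le1.111F<s$. Otherwise $\lambda$ and $s$ are multiples of $10^k$, and \eqref{eq:over} gives $\lambda\le s$.
\item Let $j=2$ and let the edge be crossing. Two jobs of scale $k$ do not fit. If the scales are $k$ and $k-1$, then $\lambda$ and $s$ are multiples of $10^{k-1}$, and \eqref{eq:over} gives $\lambda\le s$. In all remaining cases $\lambda\le1.0201F<s$.
\end{itemize}
This proves the claim. By Lemma~\ref{le:total}, both sides of \eqref{eq:pot} sum to zero over all machines. So equality holds on every machine.
\end{proof}

\begin{lemma}\label{le:match}
The schedule is proper.
\end{lemma}
\begin{proof}
On each machine we divide the equation ``load $=$ speed'' by the smaller of the two powers of $10$ that occur, cancel the multiples of $E$, and compare coefficients in base $\Lambda$. The three lowest coefficients are at most $110$, $44R$ and $176R^2$. All are below $\Lambda$, so there are no carries.

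Consider first a crossing edge with equation node $u$ and copy node $v$. Put $\chi=\chi(u)\le R$ and $\chi'=\chi(v)>3R$. Let the larger job on the machine have class $a$ and type $\sigma$. Let the smaller one have class $b$ and type $\sigma'$. Then
\[
10a+b=10\chi+\chi',\qquad 10a^2+b^2=10\chi^2+\chi'^2,\qquad 10\sigma+\sigma'=10 .
\]
The first two equations have two solutions. One is $(a,b)=(\chi,\chi')$. The other has $b=(20\chi-9\chi')/11<0$ and is impossible. The classes $\chi$ and $\chi'$ occur only at positions $0$ and $D-1$, so the jobs belong to $u$ and $v$. The third equation gives $(\sigma,\sigma')=(1,0)$ or $(0,10)$. The filling is therefore proper.

Now consider a non-crossing edge $uv$, and let the jobs on the machine belong to nodes $u'$ and $v'$. The sum of two types determines them as an unordered pair, so the types are those of the edge. The sum of the classes and the sum of their squares determine the classes. We may thus assume $\chi(u')=\chi(u)$ and $\chi(v')=\chi(v)$.

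A class determines the parity of the position, and the sum of the positions is also determined. Hence $\tau(u')=\tau(u)+2i$ and $\tau(v')=\tau(v)-2i$ for an integer $i$. Since $|\tau(u)-\tau(v)|\le1$,
\[
\tau(u')^2+\tau(v')^2-\tau(u)^2-\tau(v)^2=8i^2+4i\,(\tau(u)-\tau(v))\ \ge\ 0,
\]
with equality only for $i=0$.

On crossing edges the corresponding difference is zero, as we have just seen. Every node $v$ owns $U\deg(v)$ jobs, so these differences sum to zero over all machines. Therefore $i=0$ everywhere. A node is determined by its scale, position and class, so $u'=u$ and $v'=v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:red}]
Apply the construction to the program of Lemma~\ref{le:prog}, with $\ell=\lfloor\frac12\log_{10}N\rfloor$. Then $10^\ell\le\sqrt N\le D$, as required. Also
\[
1/\eps=3000\Lambda^3D=O(r^6N/\log N),
\]
which gives the stated bounds on $1/\eps$. There are $O(rNU)=2^{O(n/q)}$ jobs and machines, and all numbers have $O(\log n)$ bits.

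A solvable instance gives a solution of the linear system, and hence makespan $1$ by Lemma~\ref{le:proper}. Conversely, a schedule of makespan at most $1+\eps$ is proper by Lemma~\ref{le:match}, and so gives an accepting run.
\end{proof}

\section{Scheduling on Identical Machines}

\begin{proof}[Proof of Theorem~\ref{th:P}]
Use the construction of Section~2 with $\ell=1$. All speeds are then integers in $[2E,2.02E]$. Replace each machine of speed $s$ by a machine of speed $1$ and an extra job of size $5E-s$.

Two extra jobs together exceed $5E$. So a schedule of makespan at most $5E$ puts exactly one of them on each machine. It thus corresponds to a schedule of makespan at most $1$ for the uniform instance, and conversely. Since all sizes are integers, a PTAS with $\eps=1/(6E)$ decides whether makespan $5E$ is possible. Here
\[
n\ \le\ 1/\eps=O(r^6N)\ \le\ q^7\,2^{O(\log^* n)}\,n,
\]
and the instance has size $2^{O(n/q)}$.

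For (a), take $q=\log^* n$ and argue as for Theorem~\ref{th:Q}. For (b), take $q=\lceil n^{\delta/8}\rceil$. The instance has size $2^{O(n^{1-\delta/8})}$, and
\[
(1/\eps)^{1-\delta}\le n^{(1+7\delta/8)(1-\delta)+o(1)}=O(n^{1-\delta/8}).\qedhere
\]
\end{proof}

\appendix

\section{From Subset Sum to Additive Programs}\label{app:prog}

\subsection{Short instances}\label{app:short}

This step is standard. Let the items be $a_1,\dots,a_n$ and the target $t$, with input length $L$. If $L\ge2^n$, exhaustive search takes polynomial time.

Otherwise choose a random prime $p<2^{3n}$. A nonzero difference between $t$ and a subset sum has at most $L$ prime factors. So at most $2^{2n}$ of the $\Omega(2^{3n}/n)$ available primes divide such a difference. With high probability, the instance is therefore solvable if and only if the items $a_i\bmod p$ have a subset sum equal to $(t\bmod p)+jp$ for some $0\le j<n$.

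\subsection{Multiplication}

The following operations need only $O(1)$ auxiliary registers.
\begin{itemize}
\item Asserting $x\le y$ takes $O(1)$ instructions: guess the difference. Hence so does guessing a number in a given range.
\item Multiplying by a constant $c\ge2$ takes $O(\log c)$ instructions, by doubling and adding.
\item Asserting $x\equiv y\pmod p$ for a constant $p$ takes $O(\log p)$ instructions: guess $k,k'$ and assert $x+kp=y+k'p$.
\item If numbers $x_i$ are produced in the order of decreasing $i$, then $\sum_i x_iB^i$ can be accumulated in one register by Horner's rule, with $O(\log B)$ instructions per term. The $x_i$ need not be stored.
\end{itemize}

\begin{lemma}\label{le:mul}
For every $w$ one can construct in time $w^{O(1)}$ a routine $\mathrm{Mul}_w$ with $O(1+\log^* w)$ registers and length $w\,2^{O(1+\log^* w)}$. Given $x,y<2^w$ and $z$, it leaves these three registers unchanged and has an accepting run if and only if $z=xy$. Its constants are $2^{O(w)}$, and if $z=xy$, so are all values in some accepting run.
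\end{lemma}
\begin{proof}
If $w$ is below a suitable constant, guess the bits $x_i$ of $x$ and numbers $t_i$ with
\[
t_i\le y,\qquad t_i\le2^wx_i,\qquad y+2^wx_i\le t_i+2^w .
\]
These conditions force $t_i=x_iy$. Assert $x=\sum_i2^ix_i$ and $z=\sum_i2^it_i$.

For larger $w$, put $B=2^{\lceil\log w\rceil}$, $J=\lceil w/\log B\rceil$ and $K=2J-1$. Take a prime $p$ with $JB^2<p\le2JB^2$ and a primitive root $g$ modulo $p$. Let $M=2^{w'}$ be the least power of two above $Kp^2$. Then $w'=O(\log w)$ and $Kw'=O(w)$. Define the constants
\[
h_k=g^{k(k-1)/2}\bmod p,\qquad H=\sum_{k=0}^{2K-2}h_kM^{2K-2-k}.
\]
They satisfy $h_{i+j}\equiv h_ih_jg^{ij}\pmod p$. The routine makes two passes.

\emph{First pass.} For $i=K-1,\dots,0$, guess $x_i,y_i\in[0,B)$ and $z_i\in[0,p)$, with $x_i=y_i=0$ for $i\ge J$. Write $X,Y,Z$ for the polynomials with these coefficients. Accumulate $X(B),Y(B),Z(B)$, and assert at the end that they equal $x,y,z$.

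In the same pass, guess $\tilde x_i\in[0,p)$, assert $h_i\tilde x_i\equiv x_i\pmod p$, and accumulate $\tilde X=\sum_i\tilde x_iM^i$. Form $\tilde Y$ and $\tilde Z$ in the same way. Then multiply each of $\tilde X,\tilde Y,\tilde Z$ by the constant $H$.

Since $M>Kp^2$, these multiplications produce no carries in base $M$. For $0\le j<K$, the digit of $H\tilde X$ at position $2K-2-j$ is therefore
\[
\xi_j=\sum_i\tilde x_ih_{i+j}\equiv h_jX(g^j)\pmod p .
\]
The corresponding digits of $H\tilde Y$ and $H\tilde Z$ satisfy $\eta_j\equiv h_jY(g^j)$ and $\zeta_j\equiv h_jZ(g^j)$.

\emph{Second pass.} Guess the $3K-2$ base-$M$ digits of the three products, position by position from the top. Accumulate them, and assert at the end that they give the products. This forces them to be the true digits. At position $2K-2-j$, for $0\le j<K$, guess a number $\pi_j$, call $\mathrm{Mul}_{w'}(\xi_j,\eta_j,\pi_j)$, and assert $\pi_j\equiv h_j\zeta_j\pmod p$.

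\emph{Correctness.} The last assertions say that $XY$ and $Z$ agree modulo $p$ at $g^0,\dots,g^{K-1}$. These $K$ points are distinct because $p>K$, and both polynomials have degree below $K$. So $XY\equiv Z\pmod p$. The coefficients of both lie in $[0,p)$, since $p>JB^2$. Hence $XY=Z$ and $xy=z$. Conversely, if $z=xy$, then guessing $Z=XY$ leads to an accepting run with values $M^{O(K)}=2^{O(w)}$.

\emph{Size.} Outside the recursive calls there are $O(Kw')=O(w)$ instructions and $O(1)$ registers. All $K$ recursive calls share their registers. The length $f(w)$ thus satisfies $f(w)/w\le c_1(1+f(w')/w')$ for a constant $c_1$. The recursion has depth $O(\log^* w)$.
\end{proof}

\subsection{Many choices from one square}

\begin{proof}[Proof of Lemma~\ref{le:prog}]
Put $w=\lceil n/q\rceil$ and $A=2^w$. Write each item as $a_i=\sum_{l<3q}a_{il}A^l$ with $0\le a_{il}<A$. The program keeps registers $S_0,\dots,S_{3q-1}$, initially set to zero, in which it adds up the digits of the chosen items. It processes the items in at most $q$ groups, each of at most $w$ items.

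Consider a group, and number its items $1,\dots,h$. Put $K_i=2^{h-i+1}A$ for $0\le i\le h$. The program guesses $v_0<2^{2w+1}$. For $i=1,\dots,h$ it does the following.
\begin{enumerate}
\item Guess $s_i,s_i'$, assert $s_i+K_i=s_i'+v_{i-1}$, and set $v_i=s_i+s_i'$.
\item For each $l$, guess $e,e'$, assert $e+e'=a_{il}$, $e\le s_i$ and $e'\le s_i'$, and add $e$ to $S_l$.
\end{enumerate}
Meanwhile it accumulates $\sum_i2^{h-i}v_{i-1}$ by Horner's rule. Multiplying this by $2A$ gives $\sum_iK_iv_{i-1}$. The program then obtains $v_0^2$ with one call of $\mathrm{Mul}_{2w+1}$, and asserts
\begin{equation}\label{eq:sq}
v_h=A,\qquad v_0^2+\sum_{i=1}^hK_i^2=A^2+2\sum_{i=1}^hK_iv_{i-1}.
\end{equation}

By step 1, $v_i^2=(v_{i-1}-K_i)^2+4s_is_i'$. Summing over $i$ gives
\[
v_h^2=v_0^2+\sum_iK_i^2-2\sum_iK_iv_{i-1}+4\sum_is_is_i' .
\]
Given $v_h=A$, the second assertion in \eqref{eq:sq} is therefore equivalent to $\sum_is_is_i'=0$. All terms of this sum are nonnegative, so $s_i=0$ or $s_i'=0$ for every $i$. If $s_i=0$, step 2 adds nothing. If $s_i'=0$, it adds all digits of $a_i$. Thus every accepting run selects a subset of the group.

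Conversely, every subset can be selected. Start from $v_h=A$ and work backwards.
\begin{itemize}
\item If item $i$ is chosen, put $(s_i,s_i')=(v_i,0)$ and $v_{i-1}=K_i+v_i$.
\item Otherwise, put $(s_i,s_i')=(0,v_i)$ and $v_{i-1}=K_i-v_i$.
\end{itemize}
Since $K_h=2A$ and $K_{i-1}=2K_i$, induction gives $A\le v_i\le K_i-A$ for all $i$. So $v_0$ is in range, and $v_i>a_{il}$, which makes step 2 possible. The assertions \eqref{eq:sq} hold by the identity above.

It remains to compare the sum with the target. Write $t=\sum_{l<3q}t_lA^l$, with $0\le t_l<A$ for $l<3q-1$ and $t_{3q-1}<nA$. The program guesses carries $c_l$, with $c_0=c_{3q}=0$, and asserts $S_l+c_l=t_l+Ac_{l+1}$ for every $l<3q$. This is possible exactly when $\sum_lS_lA^l=t$.

Each group takes $O(qw)+w2^{O(\log^* n)}$ instructions, and the final comparison takes $O(qw)$. Since $qw=O(n)$, the length is at most $q2^{O(\log^* n)}n$. The program uses $O(q+\log^* n)$ registers. Because $w\ge\log n$, all constants are $2^{O(w)}$, and so are all values in the run described above when the registers start at zero.
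\end{proof}

\section{An Exact Algorithm for Small Processing Times}

We use the following result~\cite[Theorem 1.3(ii)]{cmz}. Set Cover with $n$ elements and sets of size $o(\log n)$ can be solved deterministically in time $2^{o(n)}$ times a polynomial in the input length. Its authors note that it rests on an interpolation theorem from the new work on 3SAT, which had not been independently verified when they wrote.

\begin{proof}[Proof of Theorem~\ref{th:exact}]
Let the processing times be at most $hn$, where $h\ge2$ and $\log h=o(\log n)$. Put $K=\lceil\sqrt{\log h\,\log n}\,\rceil$. Then $K=o(\log n)$ and $\log(Kh)=o(K)$. By binary search it suffices to test a given makespan $T$ on $m$ machines.

Enumerate all multisets $\{b_1,\dots,b_k\}$ of $k\le n/K$ integers between $1$ and $\min(T,2Khn)$. Their number is at most
\[
\binom{2Khn+\lfloor n/K\rfloor}{\lfloor n/K\rfloor}=2^{O((n/K)\log(Kh))}=2^{o(n)} .
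\]
For each multiset, compute the least number $m'$ of machines that can hold blocks of sizes $b_1,\dots,b_k$ within time $T$. Dynamic programming over subsets does this in time $2^{O(k)}n^{O(1)}$.

If $m'\le m$, form a Set Cover instance whose elements are the jobs and the blocks. Its sets are
\begin{itemize}
\item block $i$ together with at most $2K$ jobs of total size at most $b_i$, and
\item at most $2K$ jobs of total size at most $T$.
\end{itemize}
There are $n^{O(K)}=2^{o(n)}$ sets, each of size $o(\log n)$. We accept if some instance has a cover by at most $k+m-m'$ sets.

Suppose that a schedule of makespan at most $T$ exists. On every machine with at least $K$ jobs, split the jobs into blocks of between $K$ and $2K$ jobs. The sizes of these blocks form one of the multisets. The blocks and the remaining machines give a cover within the budget.

Conversely, take such a cover. Select one set for each block, and run its jobs in the place of that block on the first $m'$ machines. At most $m-m'$ sets remain, and the jobs of each fit on one further machine. Deleting repeated jobs gives a schedule of makespan at most $T$.
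\end{proof}

\end{document}
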